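\documentclass[preprint,amsmath,amssymb,prb]{revtex4}
\begin{document}

\title{Flattening of the transverse acoustic branch and Boson Peak
in an exactly solvable amorphous network}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the low-energy harmonic dynamics of an isotropic,
topologically disordered, three-dimensional network, a random
counterpart of the oxygen lattice of $\beta$-cristobalite, in the
limit of weak non-bonded forces. No closure approximation is made.
We prove that the transverse acoustic branch flattens towards a
frequency $\omega_0$, whereas the longitudinal one reaches $\omega_0$
at a finite wavevector $Q$. At the same frequency the density of
states has a one-dimensional van Hove singularity, i.e.\ a Boson
Peak, which exceeds the Debye count by a factor
$\propto\omega_0^{-2}$. The excess modes form a dispersionless band,
whose transverse-to-longitudinal intensity ratio is exactly
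$1+Q_0/Q$, with $Q_0$ fixed by the geometry. For nearly orthogonal
bonds the spectra are obtained in closed form, and show a positive
dispersion of longitudinal sound.
\end{abstract}

\maketitle

Glasses of very different composition share two features in the THz
range: (i) more vibrational states than the Debye model allows, the
Boson Peak (BP) \cite{zeller,buc86}, and (ii) an excitation of the
current spectra whose energy hardly depends on the wavevector $Q$
\cite{flat}. From a simulation of vitreous silica at several
densities, Pilla et al.\ \cite{pilla} inferred that the two are one
phenomenon, the flat end of the transverse acoustic branch, in line
with the view of the BP as a van Hove singularity
\cite{taraskin,chumakov}. Later simulations confirmed the prevalence
of transverse motion \cite{shintani}, but the flat band has since been
ascribed to non-phononic modes, either string-like \cite{hu} or of
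isostatic origin \cite{mizuno25,mizuno26}, and both softened phonons
and non-phononic modes have been found under the peak \cite{lerner}.
The polarization of the band is listed as an open problem in a recent
survey \cite{flat}. On the analytical side, one has (i)
effective-medium theories \cite{schirm,degiuli,mizuno26}, which rest
on an uncontrolled closure; (ii) models of phonons interacting with
oscillators or strings \cite{baggioli,lund}, in which these objects
and their coupling are postulated; and (iii) the work closest to the
present one, that of Wyart \cite{wyart} and of Souslov, Liu and
Lubensky \cite{souslov} on isostatic lattices with weak additional
springs. There, straight rows of bonds carry one-dimensional modes,
which the weak springs lift to a van Hove singularity. Those solutions
need periodicity, and the random versions were treated in the coherent
potential approximation \cite{mao}. We know of no isotropic amorphous
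solid for which the scenario of Ref.~\onlinecite{pilla} has been
derived from the dynamical matrix.

In this Letter, we give such a derivation. We carry the mechanism of
Refs.~\onlinecite{wyart,souslov} over to a network with no underlying
lattice, and obtain its density of states and both current spectra
exactly, to leading order in the weak forces. We prove that i) the
transverse branch, and only that one, flattens at the BP frequency,
and ii) the BP modes are seen as transverse at small $Q$ and as
unpolarized at large $Q$, according to a simple law. These are
theorems on a model; their bearing on real silica is qualitative.

The facts to be accounted for are the following \cite{pilla}. In
SiO$_2$ at 2.2 g/cm$^3$ the transverse peak stops dispersing above
$Q\approx8$ nm$^{-1}$, near 15 meV, where the excess in the density of
states is centered. In the same range it becomes visible in the
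longitudinal spectra too ({\it mixing}). The longitudinal branch goes
through this energy, with a positive dispersion whose link to the BP
was left open. At 4.0 g/cm$^3$ all three effects are absent, and the
BP is weak. It is also known that the network of corner-sharing
tetrahedra is isostatic, so that its soft modes are stabilized by
weaker forces \cite{trachenko,wyart,mizuno25}. In ideal
$\beta$-cristobalite this network has a simple description: the oxygen
atoms are the triple points of four families of $(111)$ planes, whose
normals have scalar products $\pm1/3$, and the edges of the tetrahedra
line up along the intersections of two planes.

Our system is obtained by drawing the planes at random, in the spirit
of the two-dimensional Mikado networks \cite{mikado}. The planes
$\hat n\cdot\vec R=p$ form a Poisson process of intensity
$\gamma\,dp\,d\Omega/4\pi$. We fix $0<\eta<1/2$ and call two planes
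compatible if $|\hat n\cdot\hat n'|\le\eta$. The intersection of two
compatible planes is a {\it chain}, and that of three mutually
compatible planes is an atom, of unit mass. Consecutive atoms of a
chain are joined by a spring of unit stiffness. Each atom lies on
three chains and has six bonds, so that this backbone is isostatic.
Finally, a weak spring of stiffness $\beta$ joins any two atoms that
are closer than a fixed distance $r_c$ and share none of their planes.
All springs are central and unstressed. With $\rho$ the number
density, an atom has on average $\nu=4\pi\rho r_c^3/3$ weak partners,
and we set
\begin{equation}
\omega_0^2=\beta\nu/3 .
\end{equation}
To keep the dynamical matrix bounded, we omit the weak springs of the
rare atoms with more than $1/\beta$ partners.

In terms of the eigenfrequencies $\omega_p$ and eigenvectors
$\vec e_p(i)$ of $N$ atoms, the density of states is
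$g(\omega)=\sum_p\delta(\omega-\omega_p)/3N$, and the current spectra
are
\begin{equation}
C_\alpha(Q,\omega)=\frac1N\sum_p\Big|\sum_i\hat e\cdot\vec e_p(i)\,
e^{i\vec Q\cdot\vec R_i}\Big|^2\delta(\omega-\omega_p),
\end{equation}
where the unit vector $\hat e$ is parallel ($\alpha=L$) or
perpendicular ($\alpha=T$) to $\vec Q$. All three have unit area. The
limit $N\to\infty$ is taken first. It exists because the plane process
is ergodic \cite{sw} and the moments in $\omega^2$ are averages of
local quantities.

It is convenient to use three coordinates $s_a=\hat t_a\cdot\vec u_i$
per atom, the components of its displacement along the directions
$\hat t_a$ of its chains. Then $\vec u_i=\sum_{a\in i}s_a\vec f_a$,
with $\vec f_a=\hat n/(\hat n\cdot\hat t_a)$ and $\hat n$ the normal
of the plane of atom $i$ that does not contain the chain. The
equations of motion read
\begin{equation}
(\Lambda+\omega_0^2V)\,s=\omega^2Ms .
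\end{equation}
Here $s\cdot\Lambda s$ is the sum of $(s_{n+1}-s_n)^2$ over all
chains, $V\ge0$ describes the weak springs, and $M$ has one block
$\vec f_a\cdot\vec f_b$ per atom. The Gram matrix of three compatible
normals has eigenvalues between $1-2\eta$ and $1+2\eta$. Hence
$1\le|\vec f_a|^2\le1/(1-2\eta)$, and
\begin{equation}
m_-\le M\le m_+,\qquad m_-=1-2\eta,\qquad
m_+=\frac{1+2\eta}{1-2\eta}.
\label{mass}
\end{equation}
We write $\langle\cdots\rangle$ for the average over all coordinates
(or atoms), and an overbar for the average along one chain. If $\ell$
is the distance to the next atom, each chain has a mean spacing
$d=\overline{\ell}$ and an effective mass $m=\overline{|\vec f|^2}$.

Our results are the following three statements, valid for $\beta\to0$
at any fixed $\gamma$, $\eta$ and $r_c$. We put $x=\omega/\omega_0$,
and limits of spectra are meant after integration with any continuous
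function of $x$ of bounded support.

(A) {\it The density of states tends to}
\begin{equation}
g(\omega_0x)\to g_0(x)=\frac{\langle\sqrt m\rangle}{\pi}\,
\frac{x}{\sqrt{x^2-1}}\;\Theta(x-1),
\label{dos}
\end{equation}
{\it while the sound velocities given by the elastic constants tend to
the finite values $c_T^2=\langle d^2\rangle/5$ and $c_L^2=3c_T^2$.}

(B) {\it At fixed $Q$, with an arbitrarily narrow but fixed
$Q$-resolution,}
\begin{equation}
C_L\to g_0(x),\qquad C_T\to\Big(1+\frac{Q_0}{Q}\Big)g_0(x),\qquad
Q_0=\frac{3\pi}{2}\,
\frac{\langle 1/(d\sqrt m)\rangle}{\langle\sqrt m\rangle}.
\label{band}
\end{equation}

(C) {\it At $Q=\omega_0q$, with $q$ fixed, $\omega_0C_\alpha$ tends to
a distribution in $x$ of unit area, given by Eq.~(\ref{G}) below. For
$x<1$ it consists of at most one sharp line $x_\alpha(q)$, which
starts as $c_\alpha q$ and increases with $q$. The transverse line
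exists at every $q$, and at large $q$ the gap $1-x_T^2$ lies between
two positive multiples of $q^{-2}$. The longitudinal line reaches
$x=1$ at $q_c=\sqrt{3\langle d^{-2}\rangle}$, and for $q>q_c$ no
longitudinal weight is left below $x=1$.}

By (A), the Debye frequency $\omega_D$ has a finite limit, and the
number of modes below $\omega_0x$, divided by the Debye number, is
asymptotic for $x>1$ to
\begin{equation}
\frac{\langle\sqrt m\rangle}{\pi}\,\frac{\omega_D^3}{\omega_0^2}\,
\frac{\sqrt{x^2-1}}{x^3}.
\label{height}
\end{equation}
There is thus a BP at $\omega_0$, of arbitrarily large strength. The
reason why the problem can be solved is that a wave of frequency
$\sim\omega_0$ on a chain spans $\sim1/\omega_0$ atoms, while it meets
any other given chain at a few atoms only. We now turn this remark
into a proof.

We rely on the Mecke formula \cite{sw}: the mean of a sum over
$k$-tuples of distinct planes equals the integral, with the intensity
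measure, over $k$ planes added to an unconditioned realization. It has
three consequences.

i) Given the two planes of a chain, at an angle $\psi$, the others
cross it as a Poisson process of rate
$\gamma|\hat n\cdot\hat t|\,d\Omega/4\pi$. Now
$|\hat n\cdot\hat t|\,d\Omega$ is the area element of the projection
of $\hat n$ perpendicular to $\hat t$, and the compatible normals
cover twice a parallelogram of area $4\eta^2/\sin\psi$. Therefore
$d=\pi\sin\psi/(2\gamma\eta^2)$, which is bounded above and away from
zero. The stretches between consecutive atoms, with all the planes
that cross them, are independent and identically distributed. The
shift $\theta$ to the next atom thus preserves $\langle\cdots\rangle$
and is ergodic once the two normals of the chain are given. A chain
average is then the expectation conditioned on these normals. The
vectors $\vec f$ of a chain are independent of each other and of the
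spacings, and symmetry under a rotation by $\pi$ about $\hat t$ gives
$\overline{\vec f}=\hat t$.

ii) Given the three planes of an atom, its weak partners have uniform
mean density $\rho$ in the sphere of radius $r_c$. Their normals are
distributed as those of a typical atom, whatever their position.

iii) With probability one, no two chains are parallel.

For matrices built from the network by a translation-invariant rule,
we define $\tau(X)=\langle X_{aa}\rangle$. By statistical homogeneity
this is a trace, $\tau(XY)=\tau(YX)$ \cite{aldous}. Let
$K=(1+\Lambda/\omega_0^2)^{-1}$. This matrix connects only coordinates
of the same chain ($a\sim b$), its rows sum to one, and
$0\le K_{ab}\le\omega_0/2$. For a symmetric $X$, with row sums
$r_a=\sum_b|X_{ab}|$, let $\|X\|^2=\tau(KXKX)$. This is the squared
Hilbert--Schmidt norm of $K^{1/2}XK^{1/2}$. Bounding the entries of
the second $K$ by $\omega_0/2$, we get
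\begin{equation}
\frac{2}{\omega_0}\|X\|^2\le
\Big\langle\sum_{c'}|X_{c'a}|\sum_bK_{ab}\sum_{c\sim c'}|X_{bc}|
\Big\rangle\le\langle r\,Kr\rangle\le\langle r^2\rangle .
\label{bound}
\end{equation}
The key point is that, for every $\sigma>0$,
\begin{equation}
X=V-m+\sigma(M-m)\qquad\mbox{obeys}\qquad\|X\|^2=o(\omega_0).
\label{small}
\end{equation}

To prove it, note that the number of atoms in a sphere is at most the
cube of the number of planes that cut it, so that $r$ has finite
moments of all orders. The omitted springs contribute a matrix with
$\langle r^2\rangle\to0$, and by Eq.~(\ref{bound}) they can be
restored. No weak spring joins two atoms of one chain. Hence $X=Y+Z$,
where $Y$ is diagonal and $Z$ connects different chains only.

The diagonal of $V$ is
$V_{aa}=(3/\nu)\sum_j(\vec f_a\cdot\hat r_{ij})^2$, where
$\hat r_{ij}$ points to the partner $j$. By ii),
$\overline{V_{aa}}=m$, so that the entries $y$ of $Y$ have
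$\overline y=0$. Moreover,
$\|Y\|^2=\langle y\sum_nK_{0n}^2\theta^ny\rangle$. The entries
$K_{0n}$ decay geometrically over $\sim1/\omega_0$ sites, so that
$\sum_nK_{0n}^2e^{ink}/\omega_0$ is bounded by $1/2$ and tends to zero
for every $k\ne0$. Since $\overline y=0$, the spectral measure of $y$
under $\theta$ has no mass at $k=0$. Thus $\|Y\|^2=o(\omega_0)$.

For $Z$ we use the first inequality in Eq.~(\ref{bound}). There are
finitely many $c'$, each on a chain different from that of $a$. By
iii), the two chains are within $r_c$ of each other along a finite
stretch only, so that finitely many $b$ contribute, each with
$K_{ab}\le\omega_0/2$. The quantity being averaged thus tends to zero
in almost every realization. It is dominated by $r\,Kr$, which
converges in the mean to $r\,\overline r$ by the ergodic theorem. Its
average therefore tends to zero, and Eq.~(\ref{small}) follows.

We can now compare the true resolvent with that of independent chains,
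\begin{equation}
{\cal G}=(\Lambda/\omega_0^2+V+\sigma M)^{-1},\qquad
{\cal G}_0=(\Lambda/\omega_0^2+(1+\sigma)m)^{-1}.
\end{equation}
By Eq.~(\ref{mass}) and $V\ge0$, both have the form $K^{1/2}BK^{1/2}$,
with $B$ bounded uniformly in $\omega_0$. Let $A$ be any symmetric
matrix, independent of $\omega_0$, with $\langle r^2\rangle<\infty$.
From ${\cal G}_0-{\cal G}={\cal G}X{\cal G}_0$, the Schwarz inequality
and Eqs.~(\ref{bound}) and (\ref{small}),
\begin{equation}
|\tau(A{\cal G})-\tau(A{\cal G}_0)|\le{\rm const}\,\|A\|\,\|X\|
=o(\omega_0).
\end{equation}
The entries of ${\cal G}_0/\omega_0$ vanish between different chains.
Within a chain they are bounded by $1/(2\sqrt{(1+\sigma)m})$ and tend
to this value. By dominated convergence,
\begin{equation}
\frac{\tau(A{\cal G})}{\omega_0}\to
\frac{\langle{\cal A}/\sqrt m\rangle}{2\sqrt{1+\sigma}}
=\frac{\langle{\cal A}/\sqrt m\rangle}{\pi}
\int_1^\infty\frac{x\,dx}{\sqrt{x^2-1}\,(x^2+\sigma)},\qquad
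{\cal A}=\overline{\sum_{b\sim a}A_{ab}} .
\label{master}
\end{equation}
For $A=M$ the left side is $\int g(\omega_0x)\,dx/(x^2+\sigma)$, and
${\cal A}=m$. Convergence of these Stieltjes transforms for all
$\sigma>0$ implies that of the positive measures, which proves
Eq.~(\ref{dos}).

To obtain (B), let $w(Q)\ge0$ be a smooth resolution function,
supported in a closed bounded interval of $Q>0$, with
$\int w\,d^3Q=1$. With $P_L=\hat Q\hat Q$ and
$P_T=(1-\hat Q\hat Q)/2$, we choose
\begin{equation}
A_{ab}=3\int d^3Q\;w(Q)\,(\vec f_a\cdot P_\alpha\vec f_b)\,
e^{i\vec Q\cdot(\vec R_a-\vec R_b)} .
\label{A}
\end{equation}
These entries decay faster than any power of the distance, so that
$\langle r^2\rangle<\infty$. The left side of Eq.~(\ref{master}) is
now the transform of $\int w\,C_\alpha\,d^3Q$. In ${\cal A}$, the term
$b=a$ gives $m$. By i), the other atoms of the chain have uniform
density $1/d$, and both vectors $\vec f$ can be replaced by $\hat t$.
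Integration along the chain yields
\begin{equation}
{\cal A}=m+\frac{6\pi}{d}\int d^3Q\;w(Q)\,
(\hat t\cdot P_\alpha\hat t)\,\delta(\vec Q\cdot\hat t).
\label{coherent}
\end{equation}
The last term vanishes for $\alpha=L$, and equals
$(3\pi/2d)\int d^3Q\,w/Q$ for $\alpha=T$. This proves
Eq.~(\ref{band}), and shows its meaning. A chain sliding along itself
scatters coherently only at wavevectors perpendicular to it, where its
motion is purely transverse. The mixing is the incoherent term $m$.

We now come to (C), for which we adapt the two-scale method of
high-contrast homogenization \cite{twoscale}. A force
$\hat e\,e^{i\vec Q\cdot\vec R_i}$ produces displacements
$\vec v_i\,e^{i\vec Q\cdot\vec R_i}$, where
$\vec v_i=\sum_{a\in i}\phi_a\vec f_a$ depends only on the network as
seen from atom $i$. The transform
$G_\alpha(\sigma)=\int C_\alpha\,d\omega/(x^2+\sigma)$ is therefore
the maximum, over square-integrable $\phi$, of
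\begin{eqnarray}
F[\phi]&=&2\,{\rm Re}\langle\hat e\cdot\vec v\rangle
-\sigma\langle|\vec v|^2\rangle-3\langle|D\phi|^2\rangle\nonumber\\
&&-\frac{3}{2\nu}\Big\langle\sum_j\big|\hat r_{ij}\cdot
\big(\vec v_j\,e^{i\vec Q\cdot(\vec R_j-\vec R_i)}-\vec v_i\big)
\big|^2\Big\rangle ,
\label{F}
\end{eqnarray}
where $D\phi=(e^{i\omega_0\ell\,\vec q\cdot\hat t}\,\theta\phi-\phi)
/\omega_0$. We call $\phi$ invariant if $\theta\phi=\phi$. By i), such
a $\phi$ depends only on the two normals of the chain, so that
$\vec v_i$ depends only on the three normals of the atom. By ii), the
second line of Eq.~(\ref{F}), at $Q=0$ and with no spring omitted, then
equals $|\langle\vec v\rangle|^2-\langle|\vec v|^2\rangle$. We claim
that $\max F$ tends to the maximum, over invariant $\phi$, of
\begin{equation}
F_0[\phi]=2\,{\rm Re}\langle\hat e\cdot\vec v\rangle
-(1+\sigma)\langle|\vec v|^2\rangle+|\langle\vec v\rangle|^2
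-3\langle d^2(\vec q\cdot\hat t)^2|\phi|^2\rangle .
\label{F0}
\end{equation}

For the lower bound we insert $\phi+\omega_0\chi$ in $F$, with $\phi$
invariant and both $\phi$ and $\chi$ bounded. In mean square,
$D(\phi+\omega_0\chi)\to i\ell(\vec q\cdot\hat t)\phi+\theta\chi-\chi$.
The differences $\theta\chi-\chi$ are dense among the functions of
zero chain average, so that this limit can be brought arbitrarily
close to $id(\vec q\cdot\hat t)\phi$. The other terms converge by
dominated convergence. Since bounded $\phi$ are dense,
$\liminf\max F\ge\max F_0$.

For the upper bound, the maximizers $\phi_\beta$ have $F\ge0$, so that
$\phi_\beta$ and $D\phi_\beta$ are bounded in mean square. Along a
subsequence they converge weakly, to $\phi$ and $\Delta$ say. Since
$\omega_0D\phi_\beta\to0$, $\phi$ is invariant. For any bounded
invariant $\xi$ we have
$\langle\xi(\theta\phi_\beta-\phi_\beta)\rangle=0$, and hence, as
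$\langle\ell^2\rangle<\infty$,
\begin{equation}
\langle\xi D\phi_\beta\rangle=\Big\langle\xi\,
\frac{e^{i\omega_0\ell\,\vec q\cdot\hat t}-1}{\omega_0}\,
\theta\phi_\beta\Big\rangle\to
i\langle\xi\,d\,(\vec q\cdot\hat t)\,\phi\rangle .
\end{equation}
Thus $\overline\Delta=id(\vec q\cdot\hat t)\phi$, and
$\langle|\Delta|^2\rangle\ge
\langle d^2(\vec q\cdot\hat t)^2|\phi|^2\rangle$. In the second line
of Eq.~(\ref{F}) we keep only the springs between atoms with at most
$k$ partners. This can only increase $F$, and the remaining quadratic
form converges in norm to its value at $Q=0$. Bounded positive
quadratic forms are lower semicontinuous under weak convergence.
Letting $\beta\to0$ and then $k\to\infty$, we obtain
$\limsup\max F\le F_0[\phi]$, which proves the claim.

The same two steps give the elastic constants. Under a uniform strain
$\epsilon$, with non-affine coordinates $\chi$, twice the backbone
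energy per atom is
$3\langle(\ell\,\hat t\cdot\epsilon\hat t+\theta\chi-\chi)^2\rangle$.
By averaging along the chains, this is at least
$3\langle d^2(\hat t\cdot\epsilon\hat t)^2\rangle$. That value is
approached with bounded $\chi$, for which the non-negative energy of
the weak springs is $O(\beta)$. By isotropy, the axis $\hat t$ is
uniformly distributed and independent of $d$. Hence
$c_\alpha^2\to3\langle d^2\rangle
\langle(\hat q\cdot\hat t)^2(\hat e\cdot\hat t)^2\rangle$, which
completes the proof of (A).

It remains to solve Eq.~(\ref{F0}). The fields $\vec v$ with invariant
$\phi$ form a Hilbert space, with squared norm
$\langle|\vec v|^2\rangle$. It contains the constant vectors, and we
call $\Pi$ the projector on them. The form
$3\langle d^2(\vec q\cdot\hat t)^2|\phi|^2\rangle$ defines a bounded
operator $h\ge0$, proportional to $q^2$. Then
$\max F_0=(\hat e,(h+1-\Pi+\sigma)^{-1}\hat e)$, which is the
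transform of a distribution of unit area. By axial symmetry,
$\Pi(h+z)^{-1}\Pi$ is diagonal in the $L$, $T$ basis, and the
resolvent identity gives
\begin{equation}
G_\alpha(\sigma)\to
\frac{\Phi_\alpha(1+\sigma)}{1-\Phi_\alpha(1+\sigma)},\qquad
\Phi_\alpha(z)=(\hat e,(h+z)^{-1}\hat e).
\label{G}
\end{equation}
Since $\overline{\vec f}=\hat t$, $\Phi_\alpha(z)$ is the maximum of
$6\,{\rm Re}\langle\phi\,\hat e\cdot\hat t\rangle
-3\langle d^2(\vec q\cdot\hat t)^2|\phi|^2\rangle
-z\langle|\vec v|^2\rangle$. By Eq.~(\ref{mass}),
$\langle|\vec v|^2\rangle$ lies between $3m_-\langle|\phi|^2\rangle$
and $3m_+\langle|\phi|^2\rangle$. For $z>0$, therefore,
\begin{equation}
\Phi^0_\alpha(m_+z)\le\Phi_\alpha(z)\le\Phi^0_\alpha(m_-z),\qquad
\Phi^0_\alpha(z)=\Big\langle
\frac{3(\hat e\cdot\hat t)^2}{d^2(\vec q\cdot\hat t)^2+z}\Big\rangle .
\label{sandwich}
\end{equation}
With $\kappa=qd$, the angular integrals are
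\begin{eqnarray}
\Phi^0_L&=&\Big\langle\frac{3}{\kappa^2}\Big[1-\frac{\sqrt z}{\kappa}
\arctan\frac{\kappa}{\sqrt z}\Big]\Big\rangle,\nonumber\\
\Phi^0_T&=&\Big\langle\frac{3}{2\kappa^2}\Big[
\Big(\frac{\kappa}{\sqrt z}+\frac{\sqrt z}{\kappa}\Big)
\arctan\frac{\kappa}{\sqrt z}-1\Big]\Big\rangle .
\label{closed}
\end{eqnarray}

According to Eq.~(\ref{G}), the spectrum below $x=1$ consists of the
roots of
\begin{equation}
\Phi_\alpha(1-x^2)=1 .
\label{disp}
\end{equation}
The function $\Phi_\alpha$ is continuous and strictly decreasing in
both $z$ and $q$, and $\Phi_\alpha(1)<1$. There is thus one root if
$\Phi_\alpha(0^+)>1$ and none otherwise, and the root increases with
$q$. At small $q$, $\Phi_\alpha=1/z-c_\alpha^2q^2/z^2+O(q^4)$, whence
$x_\alpha\simeq c_\alpha q$. The two polarizations part at $z\to0$,
where Eqs.~(\ref{sandwich}) and (\ref{closed}) give
\begin{equation}
\Phi_L(0^+)=3\langle d^{-2}\rangle/q^2,\qquad\Phi_T(0^+)=\infty .
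\end{equation}
In words, the bare backbone resists a static longitudinal wave of
force, but yields to a transverse one, although its shear modulus is
finite. The longitudinal line therefore ends at $x=1$ when $q=q_c$,
while the transverse line never ends. At large $q$,
$\Phi_T^0\simeq3\pi\langle1/d\rangle/(4q\sqrt z)$, and to leading
order
\begin{equation}
\frac1{m_+}\Big(\frac{3\pi\langle1/d\rangle}{4q}\Big)^2\le1-x_T^2\le
\frac1{m_-}\Big(\frac{3\pi\langle1/d\rangle}{4q}\Big)^2 .
\end{equation}
This completes the proof of (C).

Everything becomes explicit if we next let $\eta\to0$ at fixed
$\gamma\eta^2$, so that the chains meet at right angles. Then
$m_\pm\to1$, all chains have the same $d$, and
$\Phi_\alpha=\Phi^0_\alpha$. For $0<y<\kappa$, where now
$y=\sqrt{x^2-1}$, the spectra are
$(2x/\pi)\,{\rm Im}\,\Phi_\alpha/|1-\Phi_\alpha|^2$, with
\begin{equation}
\Phi_L=\frac{3}{\kappa^2}\Big[1+\frac{y}{2\kappa}
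\Big(\ln\frac{\kappa-y}{\kappa+y}+i\pi\Big)\Big],\qquad
\Phi_T=\frac{3}{4\kappa y}
\Big(\ln\frac{\kappa-y}{\kappa+y}+i\pi\Big)-\frac{\Phi_L}{2},
\end{equation}
and they vanish for $y>\kappa$. At large $\kappa$ the weight of the
transverse line falls as $2(3\pi/4\kappa)^2$, and the continuum just
above it becomes $3x/(2\kappa y)$. This is the term $Q_0/Q$ of
Eq.~(\ref{band}), with $Q_0=3\pi/2d$. The two independent calculations
thus match, and the acoustic branch merges into the flat band.

As for the longitudinal spectrum, ${\rm Re}\,\Phi_L\le3/\kappa^2$, so
that at large $\kappa$ it is at most
$(3xy/\kappa^3)(1-3/\kappa^2)^{-2}$. It is also asymptotic to
$3x^2/\kappa^3$ at any fixed $0<x/\kappa<1$. Its maximum therefore
moves to $x/\kappa\to1$. The apparent velocity starts from $c_L$,
falls to $(\sqrt5/3)\,c_L\approx0.75\,c_L$ at the BP, and tends to
$\sqrt{5/3}\,c_L\approx1.29\,c_L$ above it. The positive dispersion is
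here the velocity of sound along a single chain, and is due to the
same degrees of freedom as the BP.

The proof of Eq.~(\ref{master}) uses little of the Poisson statistics.
One may delete atoms by any translation-invariant rule, for instance
to impose a hard core, rejoining the chains across the gaps. One may
likewise keep any translation-invariant selection of the weak springs.
The matrix $V-m$ in Eq.~(\ref{small}) is then replaced by
$V-\overline{V_{aa}}$, and the argument is otherwise unchanged. Each
chain contributes a singularity like Eq.~(\ref{dos}) at its own
frequency $\omega_0(\overline{V_{aa}}/m)^{1/2}$, and the BP is their
superposition. Setting $\vec f=\hat t+O(\eta)$ in Eq.~(\ref{A}), we
find that its contributions to $C_T$ and $C_L$ are, up to $O(\eta)$,
its contribution to $g$ multiplied by
\begin{equation}
I_T=3\,\overline{\sum_n\frac{j_1(Qr_n)}{Qr_n}},\qquad
I_L=3\,\overline{\sum_nj_1'(Qr_n)}=\frac{d(QI_T)}{dQ}.
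\label{form}
\end{equation}
Here $j_1$ is the spherical Bessel function, $r_n$ is the distance to
the $n$-th atom of the chain ($r_0=0$), and the average with $w$ is
understood. The intensity of the flat band is thus a static structure
factor, that of the chains. A dependence on structure of this kind is
observed \cite{flat}, and had to be assumed in
Ref.~\onlinecite{baggioli}. The relation $C_L=\partial(QC_T)/\partial Q$
contains no parameter, is obeyed by Eq.~(\ref{band}) at every $\eta$,
and offers a test for chain-like modes in simulated glasses.

The model thus displays the three effects seen in silica at room
pressure, and ties them to the single scale $\omega_0$. If one assumes
that compression mainly strengthens the non-bonded forces, it also
reproduces the trend with density. The BP moves up as $\omega_0$, its
strength, Eq.~(\ref{height}), falls as $\omega_0^{-2}$, and the
wavevectors at which flattening and positive dispersion set in grow as
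$\omega_0$. The limits of the comparison should be kept in mind. The
rows of bonds of real silica are bent, the forces between its
tetrahedra are not asymptotically weak, and its BP is broad. Moreover,
Rayleigh damping and the spectrum below the peak are beyond the order
computed here.

In conclusion, we have shown for an isotropic amorphous network,
without appeal to a crystalline counterpart or to an effective medium,
that the BP sits exactly where the transverse acoustic branch
flattens. Within this model, several competing descriptions hold
together: i) the BP frequency is the high-$Q$ limit of the transverse
branch, as inferred in Ref.~\onlinecite{pilla}; ii) the peak is a van
Hove singularity \cite{taraskin,chumakov}, though a one-dimensional
one, which needs no Brillouin zone; iii) it is built from string-like
motions of an isostatic backbone \cite{hu,wyart,mizuno25}, which make
up a fraction $\sim\omega_0$ of all modes, against $\sim\omega_0^3$
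for the plane waves with $Q\sim\omega_0$; and iv) the resulting flat
band is transverse for $Q\ll Q_0$ and unpolarized for $Q\gg Q_0$.

\begin{thebibliography}{99}
\bibitem{zeller} R.~C.~Zeller and R.~O.~Pohl, Phys. Rev. B {\bf 4},
2029 (1971).
\bibitem{buc86} U.~Buchenau et al., Phys. Rev. B {\bf 34}, 5665
(1986).
\bibitem{flat} S.~Mahajan et al., arXiv:2509.06340.
\bibitem{pilla} O.~Pilla et al., arXiv:cond-mat/0209519.
\bibitem{taraskin} S.~N.~Taraskin, Y.~L.~Loh, G.~Natarajan, and
S.~R.~Elliott, Phys. Rev. Lett. {\bf 86}, 1255 (2001).
\bibitem{chumakov} A.~I.~Chumakov et al., Phys. Rev. Lett. {\bf 106},
225501 (2011).
\bibitem{shintani} H.~Shintani and H.~Tanaka, Nat. Mater. {\bf 7}, 870
(2008).
\bibitem{hu} Y.-C.~Hu and H.~Tanaka, Nat. Phys. {\bf 18}, 669 (2022).
\bibitem{mizuno25} H.~Mizuno, T.~Mori, G.~Baldi, and E.~Minamitani,
arXiv:2508.20481.
\bibitem{mizuno26} H.~Mizuno and E.~Minamitani, arXiv:2601.19118.
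\bibitem{lerner} E.~Lerner and E.~Bouchbinder, arXiv:2605.04986.
\bibitem{schirm} W.~Schirmacher, G.~Ruocco, and T.~Scopigno, Phys.
Rev. Lett. {\bf 98}, 025501 (2007).
\bibitem{degiuli} E.~DeGiuli et al., Soft Matter {\bf 10}, 5628
(2014).
\bibitem{baggioli} M.~Baggioli and B.~Cui, arXiv:2606.01593.
\bibitem{lund} F.~Lund, Phys. Rev. B {\bf 91}, 094102 (2015);
C.~Jiang and M.~Baggioli, arXiv:2403.18221.
\bibitem{wyart} M.~Wyart, arXiv:cond-mat/0512155.
\bibitem{souslov} A.~Souslov, A.~J.~Liu, and T.~C.~Lubensky, Phys.
Rev. Lett. {\bf 103}, 205503 (2009).
\bibitem{mao} X.~Mao, N.~Xu, and T.~C.~Lubensky, Phys. Rev. Lett.
{\bf 104}, 085504 (2010); X.~Mao and T.~C.~Lubensky, Phys. Rev. E
{\bf 83}, 011111 (2011).
\bibitem{trachenko} K.~Trachenko et al., Phys. Rev. Lett. {\bf 81},
3431 (1998). For the soft modes of $\beta$-cristobalite, see
I.~P.~Swainson and M.~T.~Dove, Phys. Rev. Lett. {\bf 71}, 193 (1993).
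\bibitem{mikado} D.~A.~Head, A.~J.~Levine, and F.~C.~MacKintosh, Phys.
Rev. Lett. {\bf 91}, 108102 (2003); J.~Wilhelm and E.~Frey, ibid.
{\bf 91}, 108103 (2003).
\bibitem{sw} R.~Schneider and W.~Weil, {\it Stochastic and Integral
Geometry} (Springer, Berlin, 2008).
\bibitem{aldous} This is the mass-transport principle; see D.~Aldous
and R.~Lyons, Electron. J. Probab. {\bf 12}, 1454 (2007).
\bibitem{twoscale} V.~V.~Zhikov and A.~L.~Pyatnitskii, Izv. Math.
{\bf 70}, 19 (2006); V.~P.~Smyshlyaev, Mech. Mater. {\bf 41}, 434
(2009).
\end{thebibliography}
\end{document}
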